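\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\et}{\textnormal{\'et}}
\newcommand{\proet}{\textnormal{pro\'et}}
\newcommand{\qC}{q\textnormal{-CRYS}}
\newcommand{\Ai}{A_{\inf}}
\newcommand{\RA}{R\Gamma_{A_{\inf}}}
\newcommand{\Wt}{\mathrm{W}}
\newcommand{\bA}{\mathbb{A}}\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}\newcommand{\bM}{\mathbb{M}}
\newcommand{\bQ}{\mathbb{Q}}\newcommand{\bZ}{\mathbb{Z}}
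\newcommand{\cO}{\mathcal{O}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sE}{\mathscr{E}}\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sK}{\mathscr{K}}\newcommand{\sL}{\mathscr{L}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\wh}{\widehat}
\newcommand{\Ob}{\widehat{\mathcal{O}}^{+,\flat}}

\begin{document}

\title{Relative $A_{\inf}$-cohomology is $q$-crystalline cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaisin and Koshikawa compared their relative $A_{\inf}$-cohomology of a proper smooth morphism with the $q$-crystalline pushforward, up to almost isomorphism. We prove that their comparison map is an isomorphism. This holds for every smooth morphism, with no properness or finite type hypothesis, and with coefficients. The proof rests on a basis of Scholze's pro-\'etale site on which the integral period sheaves are acyclic. As applications, in the proper case we obtain perfectness and an \'etale comparison over bases that need not be of finite type.
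\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines the relative $\Ai$-cohomology of a smooth morphism of $p$-adic formal schemes. We start by recalling the theory of Gaisin-Koshikawa \cite{GK}, which extends that of Bhatt-Morrow-Scholze \cite{BMS} to families. Fix a complete algebraically closed extension $C$ of $\bQ_p$ with ring of integers $\cO$, and let $\Ai=\Wt(\cO^\flat)$ and $\mu=[\epsilon]-1$. Let $f\colon\fX\to\fY$ be a smooth morphism of $p$-adic formal schemes over $\cO$. As in \cite{GK}, $\fX$ and $\fY$ are always flat over $\cO$ and of type (S)(b) in the sense of \cite[\S1.9]{Hu}, so that their generic fibers $X$ and $Y$ are locally noetherian adic spaces. There are morphisms of topoi
\[
X_{\proet}\xrightarrow{\ \nu_f\ }Y_{\proet}\times_{\fY_{\et}}\fX_{\et}\xrightarrow{\ \pi\ }Y_{\proet},
\]
and one sets
\[
A\Omega_{\fX/\fY}:=L\eta_\mu R\nu_{f*}\bA_{\inf,X},\qquad \RA(\fX/\fY):=R\pi_*A\Omega_{\fX/\fY}.
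\]

On the other side there is the $q$-crystalline site of Bhatt-Scholze \cite{BS}. Evaluation on Fontaine's period rings gives a morphism of topoi $\mu_{\proet}\colon Y_{\proet}\to(\fY/\Ai)_{\qC}$. It extends to a morphism $\mu_D$ from the fiber product above to an oriented product, which carries a relative $q$-crystalline complex $q\Omega_{\fX/\fY}$. Gaisin and Koshikawa construct a Frobenius-equivariant morphism
\begin{equation}\label{eq:loc}
\mu_D^{-1}q\Omega_{\fX/\fY}\to A\Omega_{\fX/\fY}.
\end{equation}
Applying $R\pi_*$ and composing with a base change morphism, they obtain
\begin{equation}\label{eq:glob}
\mu_{\proet}^{-1}Rf_{\qC*}\cO_{\qC}\to\RA(\fX/\fY).
\end{equation}
Their main result \cite[Theorems 1.2 and 6.33]{GK} says that if $f$ is proper, then $[\fm^\flat]$ kills the cohomology sheaves of the cone of \eqref{eq:glob}. They leave open whether \eqref{eq:glob} is an isomorphism and whether its target is perfect, even for $\fY$ of finite type over $\cO$. They show that \eqref{eq:loc} is an isomorphism when $\fY$ is locally of finite type, and an almost isomorphism in general (Theorem 6.28 in loc.cit.). Our main theorem removes the ``almost'' together with both hypotheses.

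\begin{thm}[Comparison with the $q$-crystalline pushforward]\label{thm:main}
For every smooth morphism $f\colon\fX\to\fY$, the morphisms \eqref{eq:loc} and \eqref{eq:glob} are isomorphisms of derived $(p,\mu)$-complete complexes. More generally, for every crystal of vector bundles $\sE$ on $\qC(\fX/\Ai)$ there are canonical isomorphisms of derived $(p,\mu)$-complete complexes
\[
\mu_D^{-1}q\Omega_{\fX/\fY}(\sE)\xrightarrow{\sim}A\Omega_{\fX/\fY}(\sE),\qquad
\mu_{\proet}^{-1}Rf_{\qC*}\sE\xrightarrow{\sim}\RA(\fX/\fY,\sE).
\]
\end{thm}

The objects with coefficients are defined in \S\ref{ss:objects}. Note that $f$ need not even be quasi-compact or separated.

The first obstacle is that the higher cohomology of $\wh\cO^+_Y$ on an affinoid perfectoid is only almost zero. Because of this, the source and target of \eqref{eq:glob} cannot be matched by computing on all affinoid perfectoids (cf.\ Remark \ref{rem:sections}). We therefore single out a smaller class of affinoid perfectoids, which we call \emph{root-dense}: every monic polynomial over the tilt is required to have approximate roots.

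\begin{thm}[Acyclicity]\label{thm:introacyc}
Let $Y$ be a locally noetherian adic space over $\Spa(\bQ_p,\bZ_p)$, and let $\mathscr F$ be one of the sheaves $\cO^+_Y/p$, $\wh\cO^+_Y$, $\Ob_Y$, $\Wt(\Ob_Y)$ on $Y_{\proet}$.
\begin{enumerate}[(1)]
\item The root-dense affinoid perfectoids form a basis of $Y_{\proet}$.
\item If $W$ is root-dense, then $H^i(W,\mathscr F)=0$ for $i\ge1$. The sheaf $\Wt(\Ob_Y)$ is derived $p$-adically complete, that is, $\bA_{\inf,Y}=\Wt(\Ob_Y)$.
\item If $W$ is any affinoid perfectoid, then $H^i(W,\mathscr F)=0$ for $i\ge2$.
\end{enumerate}
\end{thm}

The completeness in (2) was left open in \cite[Remark 5.5]{BMS}. We stress that $Y_{\proet}$ is the site of \cite{Sc13}, which in general has no basis of totally disconnected objects. Our proof kills cohomology classes by means of additive polynomials. This idea is due to Hochster-Huneke \cite{HH} and was developed by Huneke-Lyubeznik \cite{HL} and Bhatt \cite{Bh12}. Their covers are ramified. Here the classes are almost zero, so the polynomials can be perturbed to separable ones, much as in the argument of Colmez used in \cite[Proposition 4.8]{Sc13}.

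Let us explain the two other steps in the proof of Theorem \ref{thm:main}. First, we compute exactly the cohomology of the structure sheaf modulo $p$ on the fiber product of topoi (Proposition \ref{prop:product}). Together with Theorem \ref{thm:introacyc}, this shows that sheafification does not change $q$-crystalline cohomology over a root-dense base. Completeness and base change follow. Second, we carry out the local analysis of $A\Omega_{\fX/\fY}$ over an arbitrary base. In \cite{GK} the finite type hypothesis ensures that certain group cohomology modules have no almost zero elements, which fails in general. We use only a consequence of that property, namely the injectivity of the edge map on cohomology modulo $\mu$. This consequence passes to limits, and so holds over every base (Proposition \ref{prop:inj}).

We now turn to applications.

\begin{thm}\label{thm:introproper}
Let $f\colon\fX\to\fY$ be proper and smooth. Then $\RA(\fX/\fY)$ is a perfect complex of $\bA_{\inf,Y}$-modules, and
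\[
(\mu_{\proet}^{-1}Rf_{\qC*}\cO_{\qC})[\tfrac1\mu]\cong\RA(\fX/\fY)[\tfrac1\mu]\cong Rf_{\eta*}\wh\bZ_p\otimes^{\bL}_{\wh\bZ_p}\bA_{\inf,Y}[\tfrac1\mu].
\]
\end{thm}

This removes the finite type hypothesis from \cite[Theorems 1.1 and 1.4]{GK}, and the completion from the latter. We prove it with coefficients.

Coefficients for $\Ai$-cohomology were introduced by Morrow-Tsuji \cite{MT}. For $\fY=\Spf(\cO)$, the comparison with the cohomology of prismatic crystals is due to Tsuji \cite{Ts}, and a logarithmic theory is developed in \cite{DDY}. The introduction of \cite{Ts} asks for versions of the results of \cite{GK} with coefficients. Theorems \ref{thm:main} and \ref{thm:etale} give such versions, with $q$-crystals as coefficients. Our treatment of the coefficients follows the methods of \cite[\S\S16--17]{BS}, \cite{MT} and \cite{Ts}.

\section*{Outline}

Section \ref{sec:prelim} recalls the objects to be compared. Theorem \ref{thm:introacyc} is proved in Section \ref{sec:acyc} and transferred to the fiber product of topoi in Section \ref{sec:product}. Section \ref{sec:local} contains the local analysis. We deduce Theorem \ref{thm:main} in Section \ref{sec:comp} and Theorem \ref{thm:introproper} in Section \ref{sec:appl}.

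\section*{Additional notation}

We write $\Wt(-)$ for Witt vectors and $\fm^\flat$ for the maximal ideal of $\cO^\flat$. We put $q=[\epsilon]$, $\mu_r=q^{1/p^r}-1$, $\xi=\mu/\mu_1$ and $[p]_q=\varphi(\xi)$. The ideals $(p,\mu)$, $(p,\xi)$ and $(p,[p]_q)$ have the same radical. Over $\Ai$, the words ``complete'' and ``completely'' refer to derived completion along this radical. Quotients of complexes are derived. The sheaves on the pro-\'etale site are those of \cite[Definition 5.4]{BMS}; in particular $\bA_{\inf,Y}$ is by definition the derived $p$-adic completion of $\Wt(\Ob_Y)$. For an affinoid perfectoid $W$ we set $A(W):=\Wt(\Ob(W))$. The morphisms $\pi$ and $\mu_D$ are called $p$ and $\mu$ in \cite{GK}, and $f_\eta$ denotes $X_{\proet}\to Y_{\proet}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The product $Y_{\proet}\times_{\fY_{\et}}\fX_{\et}$}

This topos is defined by a site $D$, described in \cite[Expos\'e XI, \S3]{ILO} and \cite[\S2.1]{GK}. Its objects are the triples $Z=(W\to\fU\leftarrow\fV)$ with $W\in Y_{\proet}$, $\fU\in\fY_{\et}$ and $\fV\in\fX_{\et}$. We write $U,V$ for the generic fibers of $\fU,\fV$; the first arrow is a morphism $W\to U$. The topology is generated by four types of coverings of $Z$:
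\begin{enumerate}[(a)]
\item $\{(W_i\to\fU\leftarrow\fV)\}_i$, for a covering $\{W_i\to W\}_i$;
\item $\{(W\to\fU\leftarrow\fV_i)\}_i$, for a covering $\{\fV_i\to\fV\}_i$;
\item $(W\to\fU'\leftarrow\fU'\times_\fU\fV)$, for a factorization $W\to\fU'\to\fU$;
\item $(W\times_UU'\to\fU'\leftarrow\fV)$, for a factorization $\fV\to\fU'\to\fU$.
\end{enumerate}
Fiber products are computed componentwise, and each type is stable under base change. Morphisms of type (c) and (d) become isomorphisms in the topos. We have $\nu_f^{-1}Z=W\times_UV$ and $\pi^{-1}W=(W\to\fY\leftarrow\fX)$.

The object $Z$ is \emph{good} if $W$ is affinoid perfectoid, $\fU=\Spf(S)$, $\fV=\Spf(R)$, and $\fV$ admits an \'etale $\fU$-morphism to a formal torus over $\fU$. In that case we put
\[
S_\infty:=\wh\cO^+_Y(W),\qquad R_0:=R\,\wh\otimes_SS_\infty.
\]
Good objects form a basis of $D$ \cite[Proposition 2.16]{GK}.

\subsection{The objects to be compared}\label{ss:objects}

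The objects of the site $\qC(\fX/\Ai)$ are the $q$-PD pairs $(E,J)$ over $(\Ai,(\xi))$ equipped with a morphism $\Spf(E/J)\to\fX$ over $\cO$. It has the \'etale topology \cite[Definition 6.4]{GK}.\footnote{We allow finite jointly surjective families as coverings. This does not affect the cohomology of a crystal, which is acyclic on each object by \'etale descent. Also, whenever we form $\Spf(\wh\cO^+(W))\to\fY$, it is understood that $W$ lies over an affine object of $\fY_{\et}$; likewise for $\fX$. Such $W$ form a basis.} A \emph{crystal} will mean an $\cO_{\qC}$-module $\sE$ such that each $\sE(E)$ is finite projective over $E$ and $\sE(E)\otimes_EE'=\sE(E')$ for all $E\to E'$. We fix one.

\begin{defn}
Let $\bM$ be the derived $p$-adic completion of the sheaf on $X_{\proet}$ whose value on an affinoid perfectoid $W'$ is $\sE(A(W'),(\xi))$. We set
\[
A\Omega_{\fX/\fY}(\sE):=L\eta_\mu R\nu_{f*}\bM,\qquad\RA(\fX/\fY,\sE):=R\pi_*A\Omega_{\fX/\fY}(\sE),
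\]
and $q\Omega_{\fX/\fY}(\sE):=R\nu^q_{f*}\sE$, with $\nu_f^q$ as in \cite[Lemma 6.14]{GK}.
\end{defn}

For $\sE=\cO_{\qC}$ these are the objects of the introduction. Theorem \ref{thm:introacyc} will show that the completion is superfluous, so that $\bM$ is locally a direct summand of a finite free $\bA_{\inf,X}$-module.

We need only the following description of the $q$-crystalline side. If $K$ is a complex of presheaves on a basis of a site, we write $K^\#$ for its sheafification. Choose an injective resolution $\sE\to\sJ$. For $Z=(W\to\fU\leftarrow\fV)$ with $W$ affinoid perfectoid, $\fU$ affine and $\fV$ arbitrary, put $\fV_W:=\fV\times_\fU\Spf(\wh\cO_Y^+(W))$ and
\[
\sK(Z):=\Gamma((\fV_W/A(W))_{\qC},\sJ)\simeq R\Gamma((\fV_W/A(W))_{\qC},\sE).
\]
The morphisms $\mu_D$ and $\mu_{\proet}$ come from the cocontinuous functors that replace $W$ by $(A(W),(\xi))$. By \cite[Lemmas 6.14 and 6.24]{GK} we therefore have $\mu_D^{-1}q\Omega_{\fX/\fY}(\sE)=\sK^\#$. Let
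\[
\kappa_Z\colon\sK(Z)\to R\Gamma(Z,\sK^\#)
\]
be the tautological map. If $W$ lies over an affine open $\fU\subset\fY$, then $Z_W:=(W\to\fU\leftarrow f^{-1}\fU)$ represents $\pi^{-1}W$. The complex $\mu_{\proet}^{-1}Rf_{\qC*}\sE$ is the sheafification of $W\mapsto\sK(Z_W)$, and the base change morphism
\begin{equation}\label{eq:bc}
\mu_{\proet}^{-1}Rf_{\qC*}\sE\to R\pi_*\mu_D^{-1}q\Omega_{\fX/\fY}(\sE)
\end{equation}
is the sheafification of $W\mapsto\kappa_{Z_W}$.

\subsection{Miscellany}

The first lemma is a variant of \cite[Lemma 9.15]{BMS}. The second isolates an argument of \cite[Lemma 5.14]{Bh18} and \cite[Lemma 3.18]{CK}.

\begin{lem}\label{lem:complete}
Let $a=(a_1,\dots,a_r)$ be elements of a ring $\Lambda$, and let $K$ be a bounded below complex of presheaves of $\Lambda$-modules on a basis of a site. Suppose that for each $Z$ in the basis, $K(Z)$ is derived $a$-complete and $K(Z)\to R\Gamma(Z,K^\#)$ is a quasi-isomorphism modulo $a$. Then these maps are quasi-isomorphisms and $K^\#$ is derived $a$-complete.
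\end{lem}

\begin{proof}
Let $\wh K$ be the derived completion of $K^\#$. By derived Nakayama, $K(Z)\to R\Gamma(Z,\wh K)$ is a quasi-isomorphism for each $Z$ in the basis. Sheafifying gives $K^\#\cong\wh K$.
\end{proof}

\begin{lem}\label{lem:eta}
Let $K\to K'\to Q$ be an exact triangle in $D(\Ai)$. Suppose that for all $i$, $\mu H^i(Q)=0$ and $H^i(K/\mu)\to H^i(K'/\mu)$ is injective. Then $L\eta_\mu K\to L\eta_\mu K'$ is an isomorphism.
\end{lem}

\begin{proof}
It is an isomorphism after inverting $\mu$, so we may work modulo $\mu$. By \cite[Proposition 6.12]{BMS}, $(L\eta_\mu K)/\mu$ is functorially the Bockstein complex $H^*(K/\mu)$. The Bockstein complexes of $K$, $K'$ and $Q$ form a short exact sequence. The last one is acyclic because $L\eta_\mu Q=0$ by \cite[Lemma 6.4]{BMS}.
\end{proof}

\section{The cohomology of $\wh\cO^+$ on affinoid perfectoids}\label{sec:acyc}

In this section we prove Theorem \ref{thm:introacyc}. Most of the work takes place in characteristic $p$.

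\subsection{Additive polynomials}

Let $P=\Spa(B,B^+)$ be an affinoid perfectoid space of characteristic $p$, with pseudo-uniformizer $\varpi$. Its cohomology is taken on the \'etale site. For $i>0$ one has $H^i(P,\cO)=0$ and $\varpi H^i(P,\cO^+)=0$ \cite[Proposition 7.13]{Sc12}.

By an \emph{additive polynomial} we mean a monic polynomial
\[
g(u)=u^{p^n}+a_1u^{p^{n-1}}+\dots+a_nu,\qquad n\ge1,\quad a_i\in B^+.
\]
It is \emph{separable} if $a_n\in B^\times$. It acts on any $B^+$-module equipped with a Frobenius-semilinear endomorphism. Following \cite{BL}, an element of such a module is \emph{algebraic} if some additive polynomial kills it. We will use two observations.
\begin{enumerate}[(A)]
\item An element is algebraic if it lies in a Frobenius-stable finitely generated $B_0$-submodule, for some finitely generated subring $B_0\subset B^+$. Indeed $B_0$ is noetherian.
\item An element killed by $g$ and by $\varpi$ is killed by the separable additive polynomial $g(u)^p+\varpi u$.
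\end{enumerate}

\begin{lem}\label{lem:g}
A separable additive polynomial $g$ acts bijectively on $H^i(P,\cO^+)$ for $i\ge2$. Its kernel on $H^1(P,\cO^+)$ is isomorphic to $B/(B^++g(B))$.
\end{lem}

\begin{proof}
The map $g\colon\cO\to\cO$ is a surjection of \'etale sheaves since $g$ is separable, and $g^{-1}(\cO^+)=\cO^+$ since $g$ is monic. So $g$ is an automorphism of $\cO/\cO^+$. For $i\ge2$ we have $H^i(P,\cO^+)=H^{i-1}(P,\cO/\cO^+)$. For $i=1$, apply the snake lemma to the action of $g$ on
\[
0\to B/B^+\to H^0(P,\cO/\cO^+)\to H^1(P,\cO^+)\to0.\qedhere
\]
\end{proof}

\subsection{Root-dense rings}

\begin{defn}
The ring $B$ is \emph{root-dense} if $0$ lies in the closure of $F(B)$ for every monic $F\in B[u]$ of positive degree. An affinoid perfectoid object of a pro-\'etale site is \emph{root-dense} if the tilt of its ring of functions is.
\end{defn}

\begin{lem}\label{lem:rd}
\begin{enumerate}[(1)]
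\item If every finite \'etale cover of $B$ has a section, then $B$ is root-dense.
\item If $B$ is root-dense, then so are its rational localizations and the rings $C^0(T,B)$ for profinite sets $T$. Moreover the completed residue fields of $P$ are algebraically closed.
\end{enumerate}
\end{lem}

\begin{proof}
After rescaling $u$ by a power of $\varpi$, it suffices to test root-density on monic $F\in B^+[u]$. For such $F$, the condition $F(x)\in B^+$ implies $x\in B^+$. Hence if $F_1$ is monic of the same degree, $F_1\equiv F \bmod\varpi^N$ and $F_1(x)\in\varpi^NB^+$, then $F(x)\in\varpi^NB^+$. So it also suffices to test polynomials with coefficients in a given dense subring.

(1) The polynomial $F(u)^p+\varpi^{pN}u$ is monic with invertible derivative, so it has a root $x\in B$. Then $x\in B^+$ and $F(x)\in\varpi^NB^+$.

(2) For $C^0(T,B)$, use the dense subring of locally constant functions. In a rational localization or a completed residue field, the fractions $b/h$, with $b,h\in B$ and $h$ invertible there, form a dense subring. If $F$ has degree $n$ and coefficients in this subring, then for a common denominator $h$ the polynomial $h^nF(u/h)$ comes from a monic polynomial over $B$. Approximate roots of the latter, divided by $h$, are approximate roots of $F$. Finally, over a complete field, $F(x_j)\to0$ forces a subsequence of $(x_j)$ to converge to a root of $F$.
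\end{proof}

\begin{prop}\label{prop:vanish}
If $B$ is root-dense, then $H^i(P,\cO^+)=0$ for all $i>0$.
\end{prop}

\begin{proof}
As the completed residue fields are algebraically closed, every \'etale map to $P$ is a local isomorphism. So \'etale and analytic cohomology agree. We use Tate's reduction in the form of \cite[Proposition 2.4.21]{KL}: a sheaf on $P$ is acyclic if its augmented \v Cech complex is exact for every simple Laurent covering of every rational subset. By Lemma \ref{lem:rd}(2) we may take the rational subset to be $P$. Thus let $h\in B$, $P_1=\{|h|\le1\}$, $P_2=\{|h|\ge1\}$ and $P_{12}=P_1\cap P_2$. We must show the vanishing of
\[
H:=\operatorname{coker}\bigl(\cO^+(P_1)\oplus\cO^+(P_2)\to\cO^+(P_{12})\bigr)\subset H^1(P,\cO^+).
\]
Root-density gives $B=B^++g(B)$ for every additive polynomial $g$. By Lemma \ref{lem:g} and (B), it is enough to show that every element of $H$ is algebraic.

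The ring $\cO^+(P_{12})$ is the completion of the integral closure of $B^+[h^{\pm1}]$ in $B[1/h]$, and $\varpi H=0$. So an element of $H$ is represented by some $z\in B[1/h]$ satisfying a monic equation, say of degree $n$, over $B_0[h^{\pm1}]$, where $B_0\subset B^+$ is a finitely generated subring. For large $m$, the element $h^{-m}z$ is integral over $B_0[h^{-1}]$, so it lies in $\cO^+(P_2)$. For large $m$, the element $h^mz$ is integral over $B_0[h]$ and comes from an element of $hB$. This element of $hB$ has absolute value at most $1$ at every point of $P_1$, whether or not $h$ vanishes there. So $h^mz$ comes from $\cO^+(P_1)$.

The ring $B_0[h^{\pm1},z]$ is spanned over $B_0$ by the $h^jz^i$ with $0\le i<n$ and $j\in\bZ$. Those with $|j|\ge mn$ vanish in $H$. Hence the image of this ring in $H$ is a finitely generated Frobenius-stable $B_0$-module, and (A) applies.
\end{proof}

\subsection{The pro-\'etale site}

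Let $Y$ be as in Theorem \ref{thm:introacyc}. Let $W=\varprojlim U_i$ be an affinoid perfectoid in $Y_{\proet}$, and let $P=\Spa(B,B^+)$ be the tilt of the associated perfectoid space. Choose $\varpi$ with $\Ob_Y/\varpi=\cO_Y^+/p$ over $W$. The natural map
\begin{equation}\label{eq:tilt}
R\Gamma(P,\cO^+)\to R\Gamma(W,\Ob_Y)
\end{equation}
is an isomorphism. Indeed, after inverting $\varpi$ both sides are $B$. Modulo $\varpi$ both are $\varinjlim R\Gamma(U_{i,\et},\cO^+/p)$, by \cite[Lemma 3.16]{Sc13} and the continuity of \'etale cohomology \cite[Proposition 14.9 and Lemma 15.6]{Sc17}.

\begin{proof}[Proof of Theorem \ref{thm:introacyc}]
(1) We may assume that $W$ is pro-(finite \'etale) over a connected affinoid $U_0$. Let $\tilde U\to U_0$ be the universal cover. It is an affinoid perfectoid covering in $Y_{\proet}$, and all finite \'etale covers of its ring of functions split (see the proof of \cite[Theorem 4.9]{Sc13}, and \cite[\S3.1]{GK}). The same holds for the tilt. Each term $W_n$ of the \v Cech nerve of $W\times_{U_0}\tilde U\to W$ has the form $\tilde U\times T$ with $T$ profinite. So it is root-dense by Lemma \ref{lem:rd}.

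(2) For $\Ob_Y$, and hence for $\cO_Y^+/p$, combine \eqref{eq:tilt} with Proposition \ref{prop:vanish}. In particular $R\Gamma(W,\cO^+_Y/p)=\wh\cO_Y^+(W)/p$. The assertions on $\wh\cO^+_Y$ and $\Wt(\Ob_Y)$ follow from Lemma \ref{lem:complete} with $a=p$.

(3) By (2), the cosimplicial ring $B_n^+:=\Ob_Y(W_n)$ computes $R\Gamma(W,\Ob_Y)$. Each $B_n^+/\varpi$ is integral over $B^+$, since $W_n$ is pro-(finite \'etale) over $W$. Let $c$ be a cocycle of degree $i>0$. By (A) there is an additive polynomial $g$ with $g(c)=\varpi c'$. Then $c'$ is a cocycle, so $g$ kills the class of $c$. Thus every element of $H^i(P,\cO^+)$ is algebraic. By (B) and Lemma \ref{lem:g}, this group vanishes for $i\ge2$. This settles the cases of $\Ob_Y$ and $\cO^+_Y/p$. The other two follow by derived Nakayama.
\end{proof}

The proof also shows that $H^1(W,\Ob_Y)$ is the union of the groups $B/(B^++g(B))$, for $g$ separable. It can be nonzero.

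\begin{exa}\label{exa:torus}
Let $W$ be the perfectoid torus over $C$, so that $B=C^\flat\langle x^{\pm1/p^\infty}\rangle$, and let $g=u^p-u$. The additive map
\[
B\to C^\flat/\cO^\flat,\qquad\sum_ab_ax^a\mapsto\sum_{n\in\bZ}(b_{p^n})^{1/p^n},
\]
is well defined because almost all $b_a$ lie in $\cO^\flat$. It is surjective and kills $B^++g(B)$. So $H^1(W,\Ob_Y)\ne0$. By Theorem \ref{thm:introacyc}(3) this group is $H^1(W,\bA_{\inf,Y})/p$, so $H^1(W,\bA_{\inf,Y})\neq0$ as well.
\end{exa}

\section{The structure sheaf of $Y_{\proet}\times_{\fY_{\et}}\fX_{\et}$}\label{sec:product}

We return to the smooth morphism $f$. In this section we compute the cohomology of the sheafification $\bar\cO_D$ of the presheaf $Z\mapsto R_0/p$ on good objects. Let $\cB\subset D$ be the full subcategory of the triples $(W\to\Spf(S)\leftarrow\Spf(R))$ with $W$ quasi-compact and quasi-separated. It is a basis, stable under fiber products.

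\begin{lem}\label{lem:descent}
Let $K$ be a bounded below complex of presheaves on $\cB$. Suppose that $K$ satisfies \v Cech descent for the finite coverings of type (a) and (b) in $\cB$, and sends the morphisms of type (c) and (d) in $\cB$ to quasi-isomorphisms. Then $K(Z)\cong R\Gamma(Z,K^\#)$ for all $Z\in\cB$.
\end{lem}

\begin{proof}
The cone $Q$ of $K\to R\Gamma(-,K^\#)$ satisfies the same hypotheses, and $Q^\#=0$. Suppose that $Q$ is not acyclic, and let $H$ be its lowest nonzero cohomology presheaf. Then $H$ is separated for the coverings in the statement.

Call a sieve on $Z\in D$ \emph{detecting} if for each $Z'\to Z$ with $Z'\in\cB$ and each nonzero $s\in H(Z')$, there is $Z''\to Z'$ in $\cB$ such that $s|_{Z''}\ne0$ and $Z''\to Z$ lies in the sieve. The detecting sieves form a topology on $D$. We claim that it contains the four generating types. By base change we need only consider a covering of an object $(W\to\fU\leftarrow\fV)$ of $\cB$, and refine it by composites of coverings as in the statement. For (a) and (b) this follows from quasi-compactness. For (c), cover $W$ by finitely many quasi-compact quasi-separated $W_j$, each lying over an affine open $\fU'_j\subset\fU'$, and use
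\[
(W_j\to\fU'_j\leftarrow\fU'_j\times_\fU\fV)\to(W_j\to\fU\leftarrow\fV).
\]
For (d), cover $\fV$ by finitely many affine opens $\fV_j$, each lying over an affine open $\fU_j'\subset\fU'$, and use $(W\times_UU_j'\to\fU'_j\leftarrow\fV_j)\to(W\to\fU\leftarrow\fV_j)$. Thus every covering sieve is detecting, which contradicts $H^\#=0$.
\end{proof}

Type (d) is handled by the quasi-coherence of the nearby cycles of $\cO^+/p$. For rigid spaces this is in \cite{Za}. We include an argument in our setting.

\begin{lem}\label{lem:qcoh}
Let $\Spf(S')\to\Spf(S)$ be a morphism in $\fY_{\et}$ with generic fiber $j\colon U'\to U$, and let $W\in U_{\proet}$ be quasi-compact and quasi-separated. Then
\[
S'/p\otimes_{S/p}R\Gamma(W,\cO^+/p)\xrightarrow{\sim}R\Gamma(W\times_UU',\cO^+/p).
\]
\end{lem}

\begin{proof}
The flat module $S'/p$ is a filtered colimit of finite free $S/p$-modules, and $R\Gamma(W,-)$ commutes with filtered colimits. By \cite[Corollary 3.17]{Sc13} it then suffices to show that $S'\otimes_S\cO^+/p\to Rj_*(\cO^+/p)$ is an isomorphism on $U_{\et}$. By \cite[Proposition 2.6.1]{Hu}, its stalk at a geometric point $\Spa(K,K^+)\to U$ is
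\[
S'\otimes_SK^+/p\to R\Gamma(U'\times_U\Spa(K,K^+),\cO^+/p).
\]
The ring $S'\wh\otimes_SK^+$ is the completion of an \'etale $K^+$-algebra. Such an algebra is finitely generated and integrally closed in its generic fiber $K^r$, so it is a finite product of valuation rings $K^+[1/a_i]$. The factors equal to $K$ disappear on completion. So the fiber is the disjoint union of the spaces $\Spa(K,K^+[1/a_i])$ over the other factors. These spaces are strictly local, and the claim follows.
\end{proof}

\begin{prop}\label{prop:product}
For $Z=(W\to\Spf(S)\leftarrow\Spf(R))$ in $\cB$ we have
\[
R\Gamma(Z,\bar\cO_D)\cong R/p\otimes_{S/p}R\Gamma(W,\cO_Y^+/p).
\]
In particular, if $Z$ is good and $W$ is root-dense, then $R\Gamma(Z,\bar\cO_D)=R_0/p$.
\end{prop}

\begin{proof}
Let $I$ be a resolution of $\cO_Y^+/p$ by injective $\cO_Y^+/p$-modules, and put $K(Z)=R/p\otimes_{S/p}I(W)$. As $R/p$ is flat over $S/p$, Theorem \ref{thm:introacyc} gives $K(Z)\simeq R_0/p$ whenever $Z$ is good and $W$ is root-dense. Such objects form a basis, so $K^\#\simeq\bar\cO_D$. It remains to check the hypotheses of Lemma \ref{lem:descent}. Type (a) follows from flatness, and type (b) from faithfully flat descent of modules. Type (c) does not change $K$. Type (d) is Lemma \ref{lem:qcoh}, tensored over $S'/p$ with $R/p$.
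\end{proof}

\section{The local analysis of $A\Omega_{\fX/\fY}(\sE)$}\label{sec:local}

Throughout this section $Z=(W\to\Spf(S)\leftarrow\Spf(R))$ is an arbitrary good object. We put $A=A(W)$, $X_0=W\times_UV$ and $\cQ=\qC(R_0/A)$. We will construct a functorial isomorphism $\sK(Z)\cong L\eta_\mu R\Gamma(X_0,\bM)$ by the method of all possible coordinates, as in \cite[\S17]{BS}.

\subsection{$q$-de Rham complexes}\label{ss:qdR}

A \emph{family} is a finite set $\Sigma$ together with units $(t_s)_{s\in\Sigma}$ of $R$. It is a \emph{framing} if the $t_s$ define an \'etale morphism to a torus over $\Spf(S)$. It is \emph{ample} if it contains a framing. Define a presheaf on $\cQ$ by
\[
h_\Sigma(E,J):=\{(x_s)\in E^\Sigma:\ \delta(x_s)=0\text{ and }x_s\bmod J=t_s\}.
\]
The group $\Gamma_\Sigma:=\bZ^\Sigma$ acts on $h_\Sigma$: the basis element $\gamma_s$ multiplies $x_s$ by $q$. We have $h_{\Sigma\sqcup\Sigma'}=h_\Sigma\times h_{\Sigma'}$.

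\begin{lem}\label{lem:env}
\begin{enumerate}[(1)]
\item For $(E,J)\in\cQ$, the product $(E,J)\times h_\Sigma$ is represented by a pair $(E',J')$ with $E'$ completely faithfully flat over $E$, compatibly with base change in $E$. If $\tilde t_s\in E$ lifts $t_s$, then the completed base change of $E'$ to $E/\mu$ is the $p$-completed divided power polynomial algebra in the $x_s-\tilde t_s$.
\item If $\Sigma$ is ample, then $h_\Sigma$ is represented by a completely flat $A$-algebra $D_\Sigma$. If $\Sigma$ is a framing, then $D_\Sigma$ is the completely \'etale $A[x_s^{\pm1}]$-algebra $A^\square$ lifting $R_0$.
\item If $\Sigma$ is ample, then $\Gamma_\Sigma$ acts trivially on $\sE(D_\Sigma)/\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take for $E'$ the $q$-PD envelope of $(J,x_s-\tilde t_s)$ in the completed polynomial ring $E[x_s]^\wedge$ with $\delta(x_s)=0$. By \cite[Lemma 16.10]{BS} it exists, is completely flat over $E$, commutes with base change, specializes to the divided power envelope at $q=1$, and satisfies $E'/J'=E/J$. The last property gives faithfulness, since $y^p\in(p,[p]_q)$ for $y\in J$.

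(2) Let $\Sigma$ be a framing. Then $(A^\square,(\xi))$ is an object of $\cQ$, with $\delta(x_s)=0$. An element of $h_\Sigma(E,J)$ gives a $\delta$-map $A[x_s^{\pm1}]\to E$. As $J$ is a nil ideal modulo each power of $(p,\mu)$, \'etaleness gives a unique extension $A^\square\to E$ lifting $R_0\to E/J$. It is a $\delta$-map, again by \'etaleness (cf.\ \cite[Lemma 2.18]{BS}). So $A^\square$ represents $h_\Sigma$. The general case follows from (1).

(3) The quotient $D_\Sigma/\mu$ is an object of $\cQ$ in which $q=1$. So the projection $D_\Sigma\to D_\Sigma/\mu$ and its composite with $\gamma_s$ define the same section of $h_\Sigma$, and are therefore equal. Now use the crystal property.
\end{proof}

Let $C^*(\Gamma_\Sigma,-)$ denote the normalized standard cochain complex. For ample $\Sigma$, set
\[
F(\Sigma):=\eta_\mu C^*(\Gamma_\Sigma,\sE(D_\Sigma)).
\]
This complex is strictly functorial in the pair $(Z,\Sigma)$, for arbitrary maps of families. Antisymmetrization on the $\gamma_s$ gives a homotopy equivalence from the standard complex to the Koszul complex of the $\gamma_s-1$, compatibly with injections of families. Put $\nabla_s=(\gamma_s-1)/\mu$. By \cite[Lemma 7.9]{BMS} we get a quasi-isomorphism
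\begin{equation}\label{eq:kos}
F(\Sigma)\to\Kos(\sE(D_\Sigma);(\nabla_s)_{s\in\Sigma}).
\end{equation}
The \v Cech nerve of $D_\Sigma$ is $D^\bullet:=D_{\Sigma\times[\bullet]}$. Below, $\Tot$ denotes the total complex formed with the alternating sum of the coface maps. Projecting $F$ to its term of degree $0$ gives the middle arrow of the diagram
\begin{equation}\label{eq:zig1}
\sK(Z)\to\Tot\sJ(D^\bullet)\leftarrow\Tot F(\Sigma\times[\bullet])\to F(\Sigma),
\end{equation}
which is functorial in $(Z,\Sigma)$.

\begin{prop}\label{prop:poincare}
An injection $\Sigma\to\Sigma'$ of ample families induces a quasi-isomorphism $F(\Sigma)\to F(\Sigma')$. All the arrows in \eqref{eq:zig1} are quasi-isomorphisms.
\end{prop}

\begin{proof}
We follow \cite{BdJ} and \cite[\S16]{BS}. For the first claim we may assume $\Sigma'=\Sigma\sqcup\{s\}$. The operator $\nabla_s$ on $D_{\Sigma'}$ is $D_\Sigma$-linear. Modulo $\mu$ it is the derivation $x_s\,\partial/\partial x_s$ of the divided power algebra of Lemma \ref{lem:env}(1), and $x_s$ is a unit. So the sequence
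\[
0\to D_\Sigma\to D_{\Sigma'}\xrightarrow{\nabla_s}D_{\Sigma'}\to0
\]
is exact modulo $\mu$, hence exact. Tensor it with the projective module $\sE(D_\Sigma)$ and use \eqref{eq:kos}. This proves the first claim. It follows that the last arrow of \eqref{eq:zig1} is a quasi-isomorphism.

By Lemma \ref{lem:env}(1) and flat descent, $\sE(E)\cong\Tot\sE(E\times D^\bullet)$ for each object $E$ of $\cQ$. Moreover $\sE$ is acyclic on each object. So $\sE$ is the total complex of the derived direct images of its restrictions to the $D^n$. Taking global sections, we find that both $\sK(Z)$ and $\Tot\sE(D^\bullet)$ map quasi-isomorphically to $\Tot\sJ(D^\bullet)$.

It remains to treat $\Tot F(\Sigma\times[\bullet])\to\Tot\sE(D^\bullet)$. The coface maps come from injections, so we may replace $F$ by Koszul complexes. The row of Koszul degree $j$ is then the complex attached to the cosimplicial group $\sE(D^\bullet)\otimes_\bZ\bigwedge^j\bZ[\Sigma\times[\bullet]]$. The cosimplicial group $\bZ[\Sigma\times[\bullet]]$ is homotopy equivalent to zero. Hence so is this row for $j>0$.
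\end{proof}

\subsection{The Kummer covers}

Let $\Sigma$ be ample. Let $X_\Sigma\to X_0$ be the torsor under $\Delta_\Sigma=\bZ_p(1)^\Sigma$ obtained by extracting all $p$-power roots of the $t_s$. We embed $\Gamma_\Sigma$ in $\Delta_\Sigma$ using $\epsilon$. The object $X_\Sigma$ is affinoid perfectoid: for a framing see \cite[\S4.1]{GK}, and in general $X_\Sigma$ is pro-(finite \'etale) over such an object. The Teichm\"uller lifts $[t_s^\flat]$ give a $\Gamma_\Sigma$-equivariant map $D_\Sigma\to A(X_\Sigma)$. Choose an injective resolution $\bM\to\sI$. We obtain a second diagram functorial in $(Z,\Sigma)$:
\begin{equation}\label{eq:zig2}
C^*(\Gamma_\Sigma,\sE(D_\Sigma))\xrightarrow{\ a\ }C^*(\Gamma_\Sigma,\sI(X_\Sigma))\xleftarrow{\ b\ }\sI(X_0).
\end{equation}

\begin{lem}\label{lem:b}
The map $b$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Both sides are complete by Theorem \ref{thm:introacyc}, so we may replace $\bM$ by $\bar\bM=\bM/(p,\xi)$. Over $X_\Sigma$ this sheaf is a direct summand of a finite free $\cO^+/p$-module. By \cite[Lemma 3.16]{Sc13}, the \v Cech spectral sequence of $X_\Sigma\to X_0$ therefore has terms $E_2^{ij}=H^i_{\mathrm{cont}}(\Delta_\Sigma,H^j(X_\Sigma,\bar\bM))$, with discrete $p$-torsion coefficients. For such coefficients restriction to $\Gamma_\Sigma$ is an isomorphism, as the same Koszul complex computes both sides \cite[Lemma 7.3]{BMS}.
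\end{proof}

\subsection{Injectivity modulo $\mu$}\label{ss:inj}

Suppose now that $\Sigma=\{1,\dots,d\}$ is a framing. Write $\Gamma=\Gamma_\Sigma$, $X_\infty=X_\Sigma$ and $A_\infty=A(X_\infty)$. As in \cite[\S4.4]{GK} there is a $\Gamma$-equivariant decomposition
\begin{equation}\label{eq:dec}
A_\infty=\wh\bigoplus_{e}A^\square x^e,\qquad e\in(\bZ[\tfrac1p]\cap[0,1))^d,\qquad\gamma_i(x^e)=q^{e_i}x^e.
\end{equation}
The next statement replaces the finite type hypothesis of \cite{GK}.

\begin{prop}\label{prop:inj}
The map $H^i(\Gamma,A_\infty/\mu)\to H^i(\Gamma,R\Gamma(X_\infty,\bA_{\inf,X}/\mu))$ is injective for every $i$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction modulo $p^n$.} The group $\Gamma$ acts on the summand $A^\square x^e/(p^n,\mu)$ through the scalars $q^{e_i}$. If $p^r$ is the least common denominator of the $e_i$, then all $q^{e_i}-1$ are multiples of $\mu_r$, and modulo $\mu$ one of them is a unit multiple. So the Koszul complex of this summand is a finite sum of shifts of the complex given by multiplication by $\mu_r$ on $A^\square/(p^n,\mu)$. The kernel and cokernel of this multiplication are both isomorphic to $A^\square/(p^n,\mu_r)$. Hence, compatibly in $n$,
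\begin{equation}\label{eq:sum}
H^i(\Gamma,A_\infty/(p^n,\mu))\ \text{ is a direct sum of modules }\ A^\square/(p^n,\mu_r),\quad r\ge0.
\end{equation}
The transition maps are surjective, so $H^i(\Gamma,A_\infty/\mu)$ is the inverse limit of these groups. Let $P=\Spa(B,B^+)$ be the tilt of $X_\infty$. By \eqref{eq:tilt}, it suffices to prove the injectivity of
\begin{equation}\label{eq:en}
H^i(\Gamma,\Wt_n(B^+)/\mu)\to H^i(\Gamma,R\Gamma(P,\Wt_n(\cO^+)/\mu)).
\end{equation}

\emph{Step 2: the case where $B/B^+$ has no nonzero element killed by $\fm^\flat$.} The module $A^\square/(p^n,\mu_r)$ is a successive extension of copies of $A^\square/(p,\mu_r)$. This is a direct summand of $B^+/\mu_r$, which embeds in $B/B^+$. By \eqref{eq:sum}, the source of \eqref{eq:en} has no nonzero element killed by $[\fm^\flat]$. But $[\fm^\flat]$ kills the kernel, by the almost acyclicity of $\cO^+$. So \eqref{eq:en} is injective.

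\emph{Step 3: finitely generated algebras.} Fix $0\ne\varpi\in\fm^\flat$. For a flat $\cO^\flat$-algebra $G$, let $G'$ be its integral closure in $G[1/\varpi]$, and let $G^\natural$ be the $\varpi$-adic completion of the perfection of $G'$. We claim that if $G$ is finitely generated, then $G^\natural[1/\varpi]/G^\natural$ has no nonzero element killed by $\fm^\flat$. Completion does not change this quotient. After raising to a $p$-th power, we are reduced to showing that $y\in G[1/\varpi]$ and $\fm^\flat y\subset G'$ imply $y\in G'$. Such an element has supremum seminorm at most $1$ in the affinoid algebra $\wh G[1/\varpi]$. So it is integral over $\wh G$ by \cite[6.2.3/1 and 6.3.4/1]{BGR}. Approximating the coefficients of an integral equation shows that it is integral over $G$.

\emph{Step 4: approximation} (cf.\ \cite[Lemma 6.13]{Sc12}). Write $A^\square/p$ as the completion of an \'etale $S_\infty^\flat[x_1^{\pm1},\dots,x_d^{\pm1}]$-algebra $G$. Write $S_\infty^\flat$ as the filtered union of its finitely generated $\cO^\flat$-subalgebras $T_j$. For large $j$, the algebra $G$ descends to a compatible system of \'etale $T_j[x^{\pm1}]$-algebras $G_j$. Integral closure commutes with smooth base change \cite[Tag 03GG]{SP}. Hence $B^+=G^\natural$ and
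\[
G_j^\natural=\bigl(G_j\otimes_{T_j[x^{\pm1}]}T_j^\natural[x^{\pm1/p^\infty}]\bigr)^\wedge.
\]
So $\Wt(G_j^\natural)$ has a $\Gamma$-action and a decomposition \eqref{eq:dec}, with $A$ replaced by $\Wt(T_j^\natural)$, and these are compatible in $j$. The computation \eqref{eq:sum} and Step 2 use nothing more. By Step 3, the map \eqref{eq:en} is therefore injective for each $P_j=\Spa(G_j^\natural[1/\varpi],G_j^\natural)$.

Finally, $B^+$ is the completed colimit of the $G_j^\natural$, so $P=\varprojlim P_j$. The \'etale topos of $P$ is the limit of those of the $P_j$ \cite[Proposition 6.4]{Sc17}. The sheaf $\Wt_n(\cO^+)/\mu$ on $P$ is the colimit of the pullbacks of the same sheaves on the $P_j$, as one sees by d\'evissage to $n=1$. By \cite[Proposition 14.9]{Sc17}, the map \eqref{eq:en} for $P$ is the filtered colimit of the maps for the $P_j$. It is thus injective.
\end{proof}

\subsection{The local comparison}

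\begin{thm}\label{thm:local}
For every ample family $\Sigma$, the map $L\eta_\mu(a)$ is an isomorphism.
\end{thm}

\begin{proof}
By Proposition \ref{prop:poincare} and Lemma \ref{lem:b} we may assume that $\Sigma$ is a framing. We use the notation of \S\ref{ss:inj}. Put $N=\sE(A^\square)$ and $N_\infty=N\otimes_{A^\square}A_\infty=\bM(X_\infty)$. The map $a$ is the composite
\[
R\Gamma(\Gamma,N)\xrightarrow{a_1}R\Gamma(\Gamma,N_\infty)\xrightarrow{a_2}R\Gamma(\Gamma,R\Gamma(X_\infty,\bM)).
\]

For $a_1$ we argue as in \cite[\S9]{BMS} and \cite{MT}. By \eqref{eq:dec} we have $N_\infty=N\oplus N_1\oplus\dots\oplus N_d$, where $N_i$ is the completed sum of the $Nx^e$ whose first nonzero exponent is $e_i$. On such a summand,
\[
\gamma_i-1=(q^{e_i}-1)(1+c\,q^{e_i}\nabla_i),\qquad c:=\mu/(q^{e_i}-1)\in\xi\Ai,
\]
where $\nabla_i$ acts through $N$. The second factor is invertible by completeness. So there is a $\Gamma$-equivariant endomorphism $\lambda$ of $N_i$ with $(\gamma_i-1)\lambda=\mu$. Thus $\mu$ kills $H^*(\Gamma,N_i)$, and $L\eta_\mu(a_1)$ is an isomorphism.

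For $a_2$ we use Lemma \ref{lem:eta}. Over $X_\infty$ we have a $\Gamma$-equivariant identification $\bM=N\otimes_{A^\square}\bA_{\inf,X}$. By Theorem \ref{thm:introacyc}(3), the cone of $a_2$ is
\[
R\Gamma(\Gamma,N\otimes_{A^\square}H^1(X_\infty,\bA_{\inf,X}))[-1].
\]
The module $H^1(X_\infty,\bA_{\inf,X})$ is killed by $\Wt(\fm^\flat)$, which contains $\mu$ (see \cite[Lemma 5.6]{BMS} and the sentence following it). So $\mu$ kills the cohomology of the cone. Next, $\Gamma$ acts trivially on $A^\square/\mu$ and on $N/\mu$. Hence $N/\mu$ is an equivariant direct summand of a finite free $A^\square/\mu$-module. It follows that $a_2$ modulo $\mu$ is a direct summand of a finite sum of copies of the map in Proposition \ref{prop:inj}. In particular it is injective on cohomology.
\end{proof}

\section{Comparison with the $q$-crystalline pushforward}\label{sec:comp}

In this section we prove Theorem \ref{thm:main}.

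\subsection{Comparison with $A\Omega_{\fX/\fY}(\sE)$}

\begin{thm}\label{thm:sheaf}
There is a canonical $\pi^{-1}\bA_{\inf,Y}$-linear isomorphism
\[
\mu_D^{-1}q\Omega_{\fX/\fY}(\sE)\xrightarrow{\sim}A\Omega_{\fX/\fY}(\sE),
\]
functorial in $\sE$. For $\sE=\cO_{\qC}$ it is the morphism \eqref{eq:loc}.
\end{thm}

\begin{proof}
For each good object $Z$, take the filtered colimit of \eqref{eq:zig1} and \eqref{eq:zig2} over the ample finite subsets $\Sigma\subset R^\times$. A morphism of good objects carries ample subsets to ample subsets. So we obtain diagrams of complexes of presheaves on good objects, linear over $Z\mapsto A(W)$. The functor $L\eta_\mu$ commutes with filtered colimits. Proposition \ref{prop:poincare}, Lemma \ref{lem:b} and Theorem \ref{thm:local} therefore give an isomorphism
\[
\sK\cong L\eta_\mu\bigl(Z\mapsto\sI(\nu_f^{-1}Z)\bigr)
\]
in the derived category of presheaves. It remains to sheafify, which commutes with $L\eta_\mu$ by \cite[Lemma 6.14]{BMS}.

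Let $\sE=\cO_{\qC}$. In the proof of \cite[Theorem 6.28]{GK}, the morphism \eqref{eq:loc} is defined on a basis in three stages. One identifies $\sK(Z)$ with the $q$-de Rham complex of $D_\Sigma$, applies the equivariant map $D_\Sigma\to A(X_\Sigma)$ sending $x_s$ to $[t_s^\flat]$, and composes with $L\eta_\mu$ of the edge map of $X_\Sigma\to X_0$; all of this is done in the limit over $\Sigma$. Through \eqref{eq:kos}, the first stage is \eqref{eq:zig1} and the other two compose to $L\eta_\mu(b^{-1}a)$. So the two morphisms agree.
\end{proof}

\subsection{Comparison with $\RA(\fX/\fY,\sE)$}

\begin{prop}\label{prop:kappa}
Let $Z=(W\to\fU\leftarrow\fV)$ with $W$ root-dense, $\fU$ affine and $\fV$ arbitrary. Then $\kappa_Z\colon\sK(Z)\to R\Gamma(Z,\sK^\#)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Suppose first that $Z$ is good, and fix a framing. It induces a framing of each good object $Z'$ over $Z$, and so a presheaf $Z'\mapsto A^\square(Z')$ on these objects. Its values are complete, and its reduction modulo $(p,\xi)$ is the presheaf defining $\bar\cO_D$. The good objects over $Z$ with root-dense first component form a basis of $D/Z$. By Proposition \ref{prop:product} and Lemma \ref{lem:complete},
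\[
A^\square(Z)\xrightarrow{\sim}R\Gamma(Z,(A^\square)^\#).
\]
The same holds for the presheaf $Z'\mapsto\sE(A^\square(Z'))$, which is a direct summand of a finite free $A^\square$-module. By \eqref{eq:kos} and Proposition \ref{prop:poincare}, the restriction of $\sK$ to good objects over $Z$ is quasi-isomorphic to a bounded complex whose terms are finite sums of copies of this presheaf. So $\kappa_Z$ is a quasi-isomorphism.

Now fix $W\to\fU$ and let $\fV$ vary. The source and target of $\kappa_Z$ both satisfy \v Cech descent for arbitrary Zariski coverings of $\fV$. If $\fV$ is open in an affine admitting a framing, it is covered by affine opens whose finite intersections are affine and admit framings. So the claim holds for such $\fV$. In general, $\fV$ is covered by affine opens admitting framings, and their finite intersections are of the kind just treated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
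The first isomorphism is Theorem \ref{thm:sheaf}. By Proposition \ref{prop:kappa}, $\kappa_{Z_W}$ is a quasi-isomorphism for every root-dense $W$ lying over an affine open of $\fY$. These $W$ form a basis of $Y_{\proet}$, so the base change morphism \eqref{eq:bc} is an isomorphism. Composing it with $R\pi_*$ of the first isomorphism gives the second one. For $\sE=\cO_{\qC}$ this composite is \eqref{eq:glob}, by definition.

Finally, each $\sK(Z)$ is complete. By Proposition \ref{prop:kappa}, the map from $\sK^\#$ to its derived completion is an isomorphism on derived sections over a basis. So $\sK^\#$ is complete, and hence so is $R\pi_*\sK^\#$.
\end{proof}

\section{Applications}\label{sec:appl}

In this section $f$ is proper and smooth. Theorem \ref{thm:introproper} follows from Theorem \ref{thm:main} and the two theorems below, applied to $\sE=\cO_{\qC}$ and $\sL=\wh\bZ_p$.

\subsection{Perfectness of $\RA(\fX/\fY,\sE)$}

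Let $W\in Y_{\proet}$ be an affinoid perfectoid lying over an affine open of $\fY$. Let $\fX_W$ be the base change of $\fX$ to $S_\infty=\wh\cO^+_Y(W)$, and put $M_W:=R\Gamma((\fX_W/A(W))_{\qC},\sE)$.

\begin{thm}\label{thm:perfect}
The complex $M_W$ is perfect over $A(W)$, and
\[
\RA(\fX/\fY,\sE)|_W\cong M_W\otimes^{\bL}_{A(W)}\bA_{\inf,Y}|_W.
\]
In particular $\RA(\fX/\fY,\sE)$ is a perfect complex of $\bA_{\inf,Y}$-modules.
\end{thm}

\begin{proof}
For constant coefficients the first claim is \cite[Proposition 6.17]{GK}. In general, Frobenius gives a map $E/J\to E/[p]_q$ for each $q$-PD pair. So the derived direct image of $\sE/[p]_q$ on the Zariski site of $\fX_W$ is a complex of $\cO_{\fX_W}$-modules. The arguments of \S\ref{ss:qdR} apply to any framed affine open $\Spf(R_0)$ of $\fX_W$. Modulo $[p]_q$ the operators $\gamma_s$ are $R_0$-linear, and so are the $\nabla_s$, because $\mu$ is a nonzero divisor on $D_\Sigma/[p]_q$. Hence this direct image is locally the complex $\Kos(\sE(A^\square)/[p]_q;(\nabla_s))$ of $R_0$-modules. It is perfect, since $A^\square/[p]_q$ is finite free over $R_0$ via Frobenius. By properness, $M_W/([p]_q,p)$ is perfect over $A(W)/([p]_q,p)\cong S_\infty/p$. As $M_W$ is complete, it is perfect.

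For $W'\to W$, the map $M_W\wh\otimes^{\bL}_{A(W)}A(W')\to M_{W'}$ is an isomorphism. Indeed, a finite affine covering reduces this to the Koszul complexes \eqref{eq:kos} of a framing. The completion is superfluous by perfectness. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{rem}\label{rem:sections}
Theorems \ref{thm:perfect} and \ref{thm:introacyc} give an exact triangle
\[
M_W\to R\Gamma(W,\RA(\fX/\fY,\sE))\to M_W\otimes^{\bL}_{A(W)}H^1(W,\bA_{\inf,Y})[-1].
\]
The third term vanishes if $W$ is root-dense. By Example \ref{exa:torus} it can be nonzero, even for $f=\mathrm{id}$. So the obstruction pointed out in \cite[Remark 5.14]{GK} does occur, but only for sections over particular objects. It does not prevent $A\Omega_{\fX/\fY}$ from being complete, contrary to what is suggested in Remark 5.22 of loc.cit.
\end{rem}

\subsection{Comparison with relative $p$-adic \'etale cohomology}

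We deduce the \'etale comparison from perfectness, by a Frobenius argument in the spirit of \cite[Lemma 4.26]{BMS} and \cite[Theorem 9.1]{GR}. Along the way we recover, in our situation, the relative primitive comparison theorem; see \cite[Lemma 3.6.7]{LNRZ} for a general form of it.

\begin{thm}\label{thm:etale}
Let $\sL$ be a locally finite free $\wh\bZ_p$-module on $X_{\proet}$, with an isomorphism $\bM[1/\mu]\cong\sL\otimes_{\wh\bZ_p}\bA_{\inf,X}[1/\mu]$. Then $Rf_{\eta*}\sL$ is a perfect complex of $\wh\bZ_p$-modules, and
\[
\RA(\fX/\fY,\sE)[\tfrac1\mu]\cong Rf_{\eta*}\sL\otimes^{\bL}_{\wh\bZ_p}\bA_{\inf,Y}[\tfrac1\mu].
\]
\end{thm}

\begin{proof}
Call a map of bounded below complexes an \emph{isogeny} if each cohomology sheaf of its cone is killed by a power of $\mu$. Isogenies satisfy two-out-of-three, and are preserved by derived direct images and by reduction modulo $p$. The map $A\Omega_{\fX/\fY}(\sE)\to R\nu_{f*}\bM$ is an isogeny \cite[Lemmas 6.9 and 6.10]{BMS}. Put $\sH=Rf_{\eta*}(\sL\otimes\bA_{\inf,X})$. As $f_\eta$ is quasi-compact and quasi-separated, we get $\RA(\fX/\fY,\sE)[1/\mu]\cong\sH[1/\mu]$. We must therefore study the natural map
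\[
\alpha\colon Rf_{\eta*}\sL\otimes^{\bL}_{\wh\bZ_p}\bA_{\inf,Y}\to\sH.
\]
We may restrict to the universal cover $W$ of a connected affinoid lying over an affine open of $\fY$. Let $(B,B^+)$ be its tilt. Since $X\times_YW$ is quasi-compact, a multiple of the given isomorphism by a power of $\mu$ is induced there by an isogeny $\bM\to\sL\otimes\bA_{\inf,X}$. Theorem \ref{thm:perfect} then gives an isogeny $\beta\colon M_W\otimes^{\bL}\bA_{\inf,Y}\to\sH$.

\emph{Step 1: finiteness.} Reduce $\beta$ modulo $p$ and invert $\mu$. We find that $\bar M:=R\Gamma(X\times_YW,\sL\otimes\wh\cO_X^\flat)$ is the perfect complex of $B$-modules $(M_W/p)[1/\mu]$, and that
\begin{equation}\label{eq:flatcomp}
\bar M\otimes^{\bL}_B\wh\cO^\flat_Y\cong Rf_{\eta*}(\sL\otimes\wh\cO^\flat_X).
\end{equation}
Frobenius acts bijectively on $\bar M$. The top cohomology module of $\bar M$ is finitely presented. Its Fitting ideals $I$ satisfy $I=\varphi(I)\subset I^2$, so it is projective. By descending induction all $H^i(\bar M)$ are finite projective. Such Frobenius modules correspond to $\bF_p$-local systems \cite[Proposition 3.2.7]{KL}. As $B$ is connected and its finite \'etale covers split, each $H^i(\bar M)$ has a Frobenius-invariant basis, and $\varphi-1$ is surjective on it.

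By the Artin-Schreier sequence, $L:=R\Gamma(X\times_YW,\sL/p)$ is thus a perfect complex of $\bF_p$-modules with $L\otimes B\cong\bar M$. Taking the fiber of $\varphi-1$ in \eqref{eq:flatcomp} shows that $Rf_{\eta*}\sL/p$ is the constant complex $L$. The complexes $Rf_{\eta*}\sL$ and $T:=R\Gamma(X\times_YW,\sL)$ are derived $p$-complete by \cite[Proposition 8.2]{Sc13}. By derived Nakayama, $T$ is perfect over $\bZ_p$ and $T\otimes^{\bL}\wh\bZ_p\cong Rf_{\eta*}\sL$.

\emph{Step 2: the map $\alpha$.} Let $\bar\alpha\colon L\otimes\Ob_Y\to\sH/p$ be the reduction of $\alpha$. It is given by finitely many classes in $H^*(W,\sH/p)$. For large $m$, the map $\mu^m\bar\alpha$ therefore factors through $\beta$ modulo $p$, by means of a map $L\otimes B^+\to M_W/p$. This map of perfect complexes becomes an isomorphism on inverting $\mu$, so it induces an isogeny. Hence $\bar\alpha$ is an isogeny.

The kernels and cokernels of $\bar\alpha$ on cohomology sheaves are thus killed by a power of $\mu$. They carry a bijective Frobenius, so they are killed by $\fm^\flat$. It follows that $\alpha$ is an almost isomorphism modulo every $p^n$. Its source and target are derived $p$-complete. By \cite[Lemma 3.13]{GK}, the cohomology sheaves of its cone are then killed by $\Wt(\fm^\flat)$, and in particular by $\mu$. So $\alpha[1/\mu]$ is an isomorphism.
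\end{proof}

\end{document}
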